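\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Balanced Almost Envy-Free Allocations Beyond Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the allocation of indivisible goods among $n$ agents with arbitrary monotonic valuations, when bundle sizes may differ by at most one. Kyropoulou, Suksompong, and Voudouris asked whether such a balanced allocation can always be made envy-free up to one good (EF1). This was recently confirmed when $n$ is a prime power, which leaves $n=6$ as the first open case. We treat the case where $n$ is twice an odd prime power. We show that all but at most $n-4$ goods can be allocated in a balanced and EF1 way, however many goods there are; for six agents, at most two goods are left over. It follows that there is always a complete balanced allocation that is envy-free up to two goods. Moreover, if half of the goods can be grouped into sets of $n/2$ identical copies, for instance if there are at least $n$ times as many goods as kinds of goods, then a complete balanced EF1 allocation exists. The question in its full generality remains open.
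\end{abstract}

\section{Introduction}

When shifts are distributed among workers, or course seats among students, everyone is expected to receive about the same \emph{number} of items. An allocation is called \emph{balanced} if any two bundles differ in size by at most one. Equal numbers say nothing about value, so one would also like the allocation to be \emph{envy-free up to one good (EF1)}: any envy of one agent towards another should disappear when a single good is removed from the envied bundle.

Each of the two requirements is easy to meet separately. In particular, the envy cycle algorithm of \citet{LiptonMaMo04} finds an EF1 allocation for arbitrary monotonic valuations, although it has no control over the sizes of the bundles. For additive valuations, round-robin achieves both requirements. \citet{KyropoulouSuVo20}, in their study of fair division among groups, proved that both can be achieved for two agents with arbitrary monotonic valuations, and asked whether the same is true for any number $n$ of agents.

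Progress on this question is recent. \citet{Dupre26} settled the case $n=3$. \citet{CooksonDeDu26} then settled every prime power $n$, as well as every $n$ when all agents have the same valuation. The prime-power assumption comes from a theorem of Borsuk--Ulam type \citep{Volovikov96}, which equalizes the demand for the $n$ bundles by exploiting the symmetry among them. In the dimension in which it is normally used, that theorem is false for all other $n$ \citep{Ozaydin87}. For heterogeneous monotonic valuations and $n$ not a prime power, we know of no published result that gives a balanced allocation which is envy-free up to a number of goods independent of the total number of goods.

In this paper, we go past the prime-power restriction for the numbers
\[
n=6,\ 10,\ 14,\ 18,\ 22,\ 26,\ 34,\ \dots
\]
that are twice an odd prime power. We do not fully answer the question of Kyropoulou et al., even for these $n$: one of our two theorems leaves a few goods unallocated, and the other assumes that some goods have copies.

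\subsection{Our Results}

In Section~\ref{sec:relaxation}, which applies to any $n$, we reduce the allocation problem to finding a zero of an equivariant map on a space of fractional partial allocations. We bound the connectivity of this space while allowing goods to come in identical copies. We also show that the value vectors from which a bundle can be safely rounded are closed under coordinatewise maximum, which leads to a short rounding argument.

In Section~\ref{sec:twice}, we assume that $n$ is twice an odd prime power. Our first main result (Theorem~\ref{thm:main}) is that, for arbitrary monotonic valuations, there is a balanced EF1 allocation of all but at most $n-4$ goods. The remaining goods can be handed out in two ways (Corollary~\ref{cor:complete}). We can keep the allocation balanced and make it envy-free up to two goods (EF2), or we can keep it EF1 and let the bundle sizes differ by at most $n-3$.

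Our second main result (Theorem~\ref{thm:copies}) is an exact one. If there are $m$ goods, and among them $\lceil m/n\rceil-1$ disjoint sets of $n/2$ interchangeable goods, then a complete balanced EF1 allocation exists. These sets contain fewer than half of the goods, and nothing beyond monotonicity is assumed about the valuations otherwise. The condition holds whenever there are at most $m/n$ kinds of goods (Corollary~\ref{cor:types}).

The idea behind both results is to divide the bundles into two halves and to equalize the demand within each half. If there is no fair allocation, one of the halves is then overdemanded. The configurations in which the first half is overdemanded and those in which the second half is overdemanded define two cohomology classes. Their product vanishes because the two events are disjoint, and they are exchanged by the symmetry that swaps the halves. These two facts are contradictory as soon as the configuration space is connected enough to detect the product. The $n-4$ spare goods provide exactly the connectivity that this argument needs, and copies of goods make the spare goods unnecessary.

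\subsection{Further Related Work}

The work closest to ours is that of \citet{CooksonDeDu26}.\footnote{Their paper links to a separate addendum with further results, which we have not consulted. Our comparisons are with the paper itself. Their theorems also cover non-monotonic valuations, which ours do not.} The framework of Section~\ref{sec:relaxation} is theirs in its essentials: they use partial allocations with slightly undersized bundles, indistinguishable dummy goods, and virtual valuations for which a single subset of each bundle serves as a lower comparison for all agents. Their configuration space is in turn related to the one of \citet{AlonFrLo86}. We give our own proofs, since we need an arbitrary number of spare goods and several types of goods with copies. The passage from preferences to an equivariant map by means of demand weights follows \citet{JojicPaZi21}.

The special role of the numbers $2p^\ell$ in equivariant topology was observed by \citet{AvvakumovKu21}. They proved that if $n$ is neither a prime power nor twice a prime power, then every compact space with a free action of the symmetric group $S_n$ admits an equivariant map to $\R^n$ that avoids the diagonal. Thus a purely topological statement like our Lemma~\ref{lem:zero}(a) cannot hold for any further $n$, however high the connectivity. Splitting an Euler class according to the components of a zero set, as we do in the proof of that lemma, is a standard device in the cohomology theory of transformation groups \citep{tomDieck87}.

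Prime powers also appear in the work of \citet{DupreIg26}, who obtained EF2 allocations with sizes differing by at most two, and in non-additive discrepancy theory \citep{DupreFu25,HollenderMaMe25}. Two other questions of \citet{KyropoulouSuVo20} have been answered. \citet{AlipourJa26} proved the conjecture on generalized Kneser graphs that yields EF1 for two groups with five agents in total, and \citet{GolzIgMa25} established EF1 for any number of variable groups, without balancing the goods.

\section{Preliminaries}

There is a set $G$ of $m$ goods and a set $[n]=\{1,\dots,n\}$ of agents. Agent $i$ has a valuation $u_i:2^G\to\R_{\ge0}$ with $u_i(\emptyset)=0$. Throughout, valuations are \emph{monotonic}, meaning that $u_i(B)\le u_i(B')$ whenever $B\subseteq B'$. A \emph{partial allocation} is a tuple $(B_1,\dots,B_n)$ of disjoint subsets of $G$, where agent $i$ receives $B_i$. It is an \emph{allocation}, or \emph{complete} for emphasis, if every good is allocated.

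\begin{definition}
A partial allocation $(B_1,\dots,B_n)$ is
\begin{itemize}
\item \emph{balanced} if $\bigl||B_i|-|B_j|\bigr|\le1$ for all $i,j$;
\item \emph{envy-free up to $c$ goods (EF$c$)} if for all $i,j$ there is a set $B\subseteq B_j$ with $|B|\le c$ and $u_i(B_i)\ge u_i(B_j\setminus B)$.
\end{itemize}
\end{definition}

\begin{definition}
Two goods $g,g'$ are \emph{interchangeable} if $u_i(B\cup\{g\})=u_i(B\cup\{g'\})$ for every agent $i$ and every $B\subseteq G\setminus\{g,g'\}$.
\end{definition}

Vectors are compared coordinatewise, and their maxima are taken coordinatewise. We write $\mathbf 1_D$ for the indicator vector of a set $D$, and $\supp z$ for the set of nonzero coordinates of a vector $z$. The group $S_n$ acts on
\[
W:=\{z\in\R^n : z_1+\dots+z_n=0\}
\]
by permuting the coordinates. All maps between topological spaces are continuous.

A space is \emph{$s$-acyclic} if its reduced integral homology vanishes in all degrees up to $s$. As usual, $(-1)$-acyclic means nonempty, and there is no condition for $s\le-2$. By the Mayer--Vietoris sequence, a union of two $s$-acyclic open sets with an $(s-1)$-acyclic intersection is $s$-acyclic.

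\section{A Continuous Relaxation}
\label{sec:relaxation}

In this section, $n$ is arbitrary. We fix the following data:
\begin{itemize}
\item integers $d\ge1$ and $0\le\delta<n$ such that $n(d+1)-\delta\le m$;
\item a partition of $G$ into \emph{real types}, each consisting of at most $n$ pairwise interchangeable goods.
\end{itemize}
Our aim is an EF1 partial allocation in which $\delta$ bundles have size $d$ and the others have size $d+1$. If $\delta>0$, we add a \emph{dummy type} consisting of $\delta$ fictitious goods. Let $\T$ be the set of all types, and let $\mu(C)$ be the number of goods of type $C$, which we call its \emph{multiplicity}.

The configuration space $X$ consists of all matrices $y\in[0,1]^{\T\times[n]}$ such that
\begin{itemize}
\item each row $C$ has at most $\mu(C)$ nonzero entries, and
\item each column has at least $d$ entries equal to $1$.
\end{itemize}
It is a union of faces of a cube and is therefore compact. The group $S_n$ acts on it by permuting the columns. We think of the support of the $j$th column $y_j$ as a pool of goods reserved for the $j$th bundle.

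\subsection{Connectivity}

The connectivity of $X$ is governed by the \emph{surplus} of goods over the demand of the columns. We state this for any number $N$ of columns, since we will also apply it with $N=n/2$.

\begin{lemma}
\label{lem:acyclic}
Let $d\ge1$, and define $X$ as above with $N$ columns and types of multiplicity at most $N$. Suppose that either at most $d$ types have multiplicity greater than $1$, or exactly $d+1$ types do and two of these have multiplicity at most $N/2$. Then $X$ is $(r-1)$-acyclic, where $r:=\sum_{C}\mu(C)-Nd$.
\end{lemma}

\begin{proof}
We remove the types one at a time. To do so, we allow each column $j$ its own demand $d_j\ge0$ in place of $d$. Let $\mathbf d=(d_1,\dots,d_N)$, and define the surplus as $\sum_C\mu(C)-\sum_jd_j$.

Fix a type $C$, and let $X^-(\mathbf d)$ be the space obtained when this type is deleted. For a set $J$ of columns with positive demand and an integer $0\le\mu\le|J|$, let $X(J,\mu,\mathbf d)$ be the space in which row $C$ is required to vanish outside $J$ and to have at most $\mu$ nonzero entries.

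\medskip
\noindent\emph{Claim.} If $X^-(\mathbf d-\mathbf 1_D)$ is $(s-\mu+|D|)$-acyclic for every $D\subseteq J$ with $|D|\le\mu$, then $X(J,\mu,\mathbf d)$ is $s$-acyclic.

\medskip
We prove the claim by induction on $|J|$. If $\mu=0$, the space is $X^-(\mathbf d)$. If $\mu=|J|$, raising the entries of row $C$ in the columns of $J$ to $1$ deforms the space onto a copy of $X^-(\mathbf d-\mathbf 1_J)$. Otherwise, choose $j\in J$, put $J':=J\setminus\{j\}$, and cover the space by the open sets $U:=\{y_{Cj}<1\}$ and $U':=\{y_{Cj}>0\}$. Lowering $y_{Cj}$ to $0$ in $U$ and raising it to $1$ in $U'$, we see that
\[
U\simeq X(J',\mu,\mathbf d),\qquad
U'\simeq X(J',\mu-1,\mathbf d-\mathbf 1_{\{j\}}),\qquad
U\cap U'\cong(0,1)\times X(J',\mu-1,\mathbf d).
\]
By the induction hypothesis, the first two spaces are $s$-acyclic and the third is $(s-1)$-acyclic. This proves the claim.

Now let $J$ be the set of all columns with positive demand. Lowering the entries of row $C$ outside $J$ to $0$ is a deformation retraction. If the current surplus is $\rho$, then the surplus of $X^-(\mathbf d-\mathbf 1_D)$ is $\rho-\mu(C)+|D|$. Hence, provided that $|J|\ge\mu(C)$, the claim reduces the assertion ``surplus $\rho$ implies $(\rho-1)$-acyclic'' to the same assertion for the spaces $X^-(\mathbf d-\mathbf 1_D)$ with $D\subseteq J$ and $|D|\le\mu(C)$.

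We start from $\mathbf d=(d,\dots,d)$ and apply this reduction repeatedly, removing the types of multiplicity greater than $1$ first. If there are $d+1$ of them, we remove two of multiplicity at most $N/2$ in steps $1$ and $d+1$. In each of the first $d$ steps, all demands are still positive, so $|J|=N\ge\mu(C)$. If step $d+1$ removes a type of multiplicity greater than $1$, then every column whose demand is zero belongs to the set $D$ of step $1$, so $|J|\ge N/2\ge\mu(C)$. A type of multiplicity $1$ can be removed as long as some demand is positive.

The process therefore ends in one of two ways. If all demands are zero, the space contracts to the zero matrix by scaling. If no type is left and some demand is positive, the surplus is negative and there is nothing to prove.
\end{proof}

\subsection{Virtual Valuations and Rounding}

A \emph{core} is a set of exactly $d$ types. Two cores $F,F'$ are \emph{close} if $|F'\setminus F|\le1$. Let $w_i(F)$ be the value of agent $i$ for a set that consists of one good from each real type in $F$. By interchangeability, the choice of these goods does not matter. We write $w(F):=(w_1(F),\dots,w_n(F))$. For $S\subseteq\T$ with $|S|\ge d$, let $K(S)$ be the set of all $t\in\R^n$ such that
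\begin{equation}
\label{eq:valid}
\text{for every agent $i$, there are close cores $F,F'\subseteq S$ with $w(F)\le t$ and $w_i(F')\ge t_i$.}
\end{equation}
The core $F$ lies below the threshold of \emph{every} agent, whereas $F'$ only needs to satisfy agent $i$. Clearly $K(S)\subseteq K(S')$ when $S\subseteq S'$.

Let $\mathcal B\subseteq[0,1]^\T$ be the set of vectors with at least $d$ coordinates equal to $1$. Every column of a matrix in $X$ belongs to $\mathcal B$.

\begin{lemma}
\label{lem:virtual}
There is a continuous map $v:\mathcal B\to\R^n$ such that $v(z)\in K(\supp z)$ for all $z\in\mathcal B$.
\end{lemma}

\begin{proof}
We first establish three properties of $K(S)$.
\begin{itemize}
\item It is nonempty, since it contains $w(F)$ for every core $F\subseteq S$.
\item It is closed under taking maxima. Let $t,t'\in K(S)$, and consider an agent $i$, say with $t_i\ge t_i'$. The two cores that verify~\eqref{eq:valid} for $i$ and $t$ also verify it for $i$ and $\max(t,t')$.
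\item It is path-connected. To see this, let $t^*$ be the maximum of $w(F)$ over all cores $F\subseteq S$, and take any $t\in K(S)$; note that $t\le t^*$. Call a core $F\subseteq S$ \emph{low} if $w(F)\le t$. Let $t'$ be the maximum of $w(F')$ over all cores $F'\subseteq S$ that are close to a low core. By~\eqref{eq:valid} we have $t\le t'$, and the segment from $t$ to $t'$ lies in $K(S)$. If all cores in $S$ are low, then $t=t^*$. Otherwise some core that is not low is close to a low one, because any two cores in $S$ are joined by a sequence of single exchanges within $S$. In this case strictly more cores are low for $t'$ than for $t$. Repeating the step, we reach $t^*$ along finitely many segments.
\end{itemize}

The set $\mathcal B$ is a union of faces of the cube, and we define $v$ on these faces in order of dimension. The points in the relative interior of a face have a common support $S$, and the points on its boundary have supports contained in $S$. So $v$ already maps the boundary into $K(S)$, and it suffices to extend it to a map from the whole face into $K(S)$. For vertices and edges, this is possible because $K(S)$ is nonempty and path-connected.

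Identify a face of dimension at least $2$ with a unit ball. For a unit vector $\omega$ and $0\le\lambda\le1$, put
\[
v(\lambda\omega):=\max\{v(\omega') : \omega'\text{ is a unit vector at angle at most }(1-\lambda)\pi\text{ from }\omega\}.
\]
This agrees with $v$ when $\lambda=1$ and does not depend on $\omega$ when $\lambda=0$. It is continuous, because the spherical cap varies continuously in the Hausdorff metric. Finally, each coordinate attains its maximum on the cap, so $v(\lambda\omega)$ is the maximum of $n$ points of $K(S)$ and belongs to $K(S)$.
\end{proof}

We regard $v_i(y_j)$ as the virtual value of agent $i$ for column $j$. The next lemma finds a point of $X$ that is envy-free for these values and rounds it.

\begin{lemma}
\label{lem:rounding}
Suppose that every $S_n$-equivariant map $X\to W$ has a zero. Then there is an EF1 partial allocation in which $\delta$ bundles have size $d$ and $n-\delta$ bundles have size $d+1$.
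\end{lemma}

\begin{proof}
For $\varepsilon>0$ and $y\in X$, define
\[
b_{ij}(y):=\max\Bigl\{0,\ v_i(y_j)-\max_{k}v_i(y_k)+\varepsilon\Bigr\},\qquad
a_{ij}(y):=\frac{b_{ij}(y)}{\sum_kb_{ik}(y)},\qquad
f_j(y):=\sum_ia_{ij}(y)-1.
\]
The denominators are at least $\varepsilon$, so $f=(f_1,\dots,f_n)$ is an equivariant map $X\to W$. At a zero $y$ of $f$, the matrix $(a_{ij}(y))$ is doubly stochastic, so its support contains a permutation. After permuting the columns of $y$, we have $a_{ii}(y)>0$ for all $i$, and hence $v_i(y_i)>v_i(y_j)-\varepsilon$ for all $i,j$. Letting $\varepsilon$ tend to $0$ and using compactness, we obtain $y\in X$ with
\[
v_i(y_i)\ge v_i(y_j)\qquad\text{for all }i,j.
\]

A real type $C$ appears in the support of at most $\mu(C)$ columns, so we can reserve a different good of this type for each of them. For each $i$, choose close cores $F_i,F_i'\subseteq\supp y_i$ with $w(F_i)\le v(y_i)$ and $w_i(F_i')\ge v_i(y_i)$. Among the goods reserved for column $i$, let $L_i$ consist of those whose types are in $F_i$, and $H_i$ of those whose types are in $F_i'$. The sets $L_i\cup H_i$ are pairwise disjoint, and
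\begin{equation}
\label{eq:chain}
u_i(H_i)\ge v_i(y_i)\ge v_i(y_j)\ge u_i(L_j)\qquad\text{for all }i,j.
\end{equation}
Moreover, $|H_i\setminus L_i|\le1$ and $|H_i|\le d$. We have $|L_i|=d$ unless $F_i$ contains the dummy type, in which case $|L_i|=d-1$; the latter happens for at most $\delta$ agents.

Choose target sizes $s_i\in\{d,d+1\}$ so that exactly $\delta$ of them equal $d$, including those of all agents with $|L_i|=d-1$. Then $|H_i|\le s_i\le|L_i|+1$ for all $i$. We distinguish two cases.
\begin{itemize}
\item If $|L_i\cup H_i|\ge s_i$, let $B_i$ be any set of size $s_i$ with $H_i\subseteq B_i\subseteq L_i\cup H_i$.
\item Otherwise $|L_i\cup H_i|\le s_i-1\le|L_i|$, which forces $H_i\subseteq L_i$ and $s_i=|L_i|+1$. We start with $B_i=L_i$ and, once all agents have been considered, add to it one unallocated good.
\end{itemize}
There are enough goods for these additions, since $\sum_is_i=n(d+1)-\delta\le m$. In both cases $H_i\subseteq B_i$ and $|B_i\setminus L_i|\le1$. By monotonicity and~\eqref{eq:chain},
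\[
u_i(B_i)\ge u_i(H_i)\ge u_i(L_j)\ge u_i(B_j\cap L_j)
\]
for all $i,j$. Since $B_j\cap L_j$ is obtained from $B_j$ by removing at most one good, the partial allocation is EF1.
\end{proof}

\section{Twice a Prime Power}
\label{sec:twice}

From now on, $n=2P$, where $P=p^\ell$ for an odd prime $p$ and $\ell\ge1$. We call $\{1,\dots,P\}$ and $\{P+1,\dots,n\}$ the first and second \emph{half} of $[n]$.

\subsection{Zeros of Equivariant Maps}

Identify each half with the group $A:=(\Z/p)^\ell$. Then $\Gamma:=A\times A$ is a subgroup of $S_n$, with each factor acting by translation on one half. Let $\tau\in S_n$ be the involution that exchanges corresponding elements of the two halves. It normalizes $\Gamma$.

\begin{lemma}
\label{lem:zero}
Let $X$ be a compact polyhedron with an action of $S_n$. Every $S_n$-equivariant map $X\to W$ has a zero if one of the following holds:
\begin{itemize}
\item[(a)] $X$ is $(2n-5)$-acyclic;
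\item[(b)] $X$ is $(n-2)$-acyclic, and it has a $\Gamma$-invariant $(n-3)$-acyclic subpolyhedron $X'$ on which the first factor of $\Gamma$ acts trivially.
\end{itemize}
\end{lemma}

\begin{proof}
We use Borel cohomology with coefficients in $\F_p$. Fix a contractible free $S_n$-complex $E$. For a $\Gamma$-space $Z$, let $H^*_\Gamma(Z)$ be the cohomology of $(E\times Z)/\Gamma$, and put $R:=H^*_\Gamma(\mathrm{point})$. When $Z$ is an $S_n$-space, the diagonal action of $\tau$ induces a ring automorphism $\tau^*$ of $H_\Gamma^*(Z)$, which is natural for $S_n$-equivariant maps. We need the following standard facts; see, e.g., \citet[Chapter~III]{tomDieck87}.
\begin{itemize}
\item[(F1)] The ring $R$ is the tensor product of a polynomial algebra on $2\ell$ generators of degree $2$ and an exterior algebra on $2\ell$ generators of degree $1$. In particular, its quotient by the ideal of nilpotent elements is an integral domain.
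\item[(F2)] The Euler class of a sum of nontrivial one-dimensional complex representations of $\Gamma$ is a product of nonzero linear forms in the polynomial generators. In particular, it is not nilpotent.
\item[(F3)] If $Z$ is $s$-acyclic with $s\ge0$, then the natural map $R^k\to H_\Gamma^k(Z)$ is bijective for $k\le s$ and injective for $k=s+1$. This follows from the Serre spectral sequence.
\end{itemize}

Let $V_1$ and $V_2$ be the subspaces of $W$ consisting of the vectors supported on the first and second half, respectively, and let $V:=V_1\oplus V_2$. We have $W=V\oplus\R$, where the last summand is spanned by the vector that equals $1$ on the first half and $-1$ on the second. The group $\Gamma$ fixes this summand pointwise, while $\tau$ preserves $V$ and acts on the last summand by $-1$. Since $p$ is odd, each of $V_1,V_2$ is a sum of $(P-1)/2$ nontrivial one-dimensional complex representations of $\Gamma$. Let $e_1,e_2\in R^{P-1}$ be their Euler classes. By (F2), the Euler class $e=e_1e_2\in R^{n-2}$ of $V$ is not nilpotent.

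\medskip
\noindent\emph{Splitting the Euler class.} Put $Y:=W\setminus\{0\}$. The points of $Y$ whose $V$-component is zero form two disjoint rays $\Lambda_+$ and $\Lambda_-$, which are closed in $Y$ and $\Gamma$-invariant. Let $\Lambda$ be their union. The Mayer--Vietoris sequence gives a natural isomorphism
\[
H^*_\Gamma(Y,Y\setminus\Lambda_+)\oplus H^*_\Gamma(Y,Y\setminus\Lambda_-)\ \cong\ H^*_\Gamma(Y,Y\setminus\Lambda).
\]
Pull the Thom class $\theta\in H_\Gamma^{n-2}(V,V\setminus\{0\})$ back to the right-hand side by the projection $Y\to V$, and write it as $\theta_++\theta_-$ according to this decomposition. Let $\xi_\pm\in H_\Gamma^{n-2}(Y)$ be the images of $\theta_\pm$ in absolute cohomology. Then
\begin{equation}
\label{eq:three}
\xi_++\xi_-=e,\qquad \xi_+\xi_-=0,\qquad \tau^*\xi_+=\pm\xi_-.
\end{equation}
The first identity holds because the image of the Thom class is the Euler class. The second holds because $\theta_+\theta_-$ lies in the cohomology of $Y$ relative to $(Y\setminus\Lambda_+)\cup(Y\setminus\Lambda_-)=Y$. For the third, note that $\tau$ induces an automorphism of the vector bundle $(E\times V)/\Gamma$ over the connected space $E/\Gamma$, so $\tau^*\theta=\pm\theta$, and that $\tau$ exchanges the two rays.

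Suppose for contradiction that there is an $S_n$-equivariant map $f:X\to Y$. In both cases (a) and (b), the space $X$ is $(n-2)$-acyclic. By (F3), there are unique $x_+,x_-\in R^{n-2}$ whose images in $H^*_\Gamma(X)$ are $f^*\xi_+$ and $f^*\xi_-$. By uniqueness and~\eqref{eq:three},
\[
x_++x_-=e\qquad\text{and}\qquad\tau^*x_+=\pm x_-.
\]
It suffices to show that $x_+x_-=0$ in $R$. Indeed, (F1) then implies that one of $x_+,x_-$ is nilpotent. Since $\tau^*$ is a ring automorphism, both are nilpotent, and hence so is their sum $e$, a contradiction.

\medskip
\noindent\emph{Case (a).} The image of $x_+x_-$ in $H_\Gamma^{2n-4}(X)$ is $f^*(\xi_+\xi_-)=0$. By (F3), the map $R^{2n-4}\to H_\Gamma^{2n-4}(X)$ is injective, so $x_+x_-=0$.

\medskip
\noindent\emph{Case (b).} The first factor of $\Gamma$ fixes no nonzero vector of $V_1$. Therefore $f$ maps $X'$ into $Y':=(V_2\oplus\R)\setminus\{0\}$. Apply the splitting construction to $Y'$ and the Thom class $\theta'$ of $V_2$. It yields classes $\xi'_\pm\in H_\Gamma^{P-1}(Y')$ with $\xi_+'\xi_-'=0$. The restriction of $\theta$ to $(V_2,V_2\setminus\{0\})$ is $e_1\theta'$, and the splitting is natural and $R$-linear. Hence $\xi_\pm$ restricts to $e_1\xi'_\pm$ on $Y'$.

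Since $P-1\le n-3$, (F3) shows that the pullbacks of $\xi'_\pm$ to $X'$ are the images of classes $x'_\pm\in R^{P-1}$. The elements $x_\pm-e_1x'_\pm$ and $x_+'x_-'$ all have degree $2(P-1)=n-2$, and their images in $H^*_\Gamma(X')$ vanish. By (F3) again, they vanish in $R$. It follows that $x_+x_-=e_1^2x_+'x_-'=0$.
\end{proof}

\subsection{Arbitrary Goods}

Part (a) of the lemma calls for a surplus of $2n-4$. Rounding consumes one good per agent out of this surplus, which leaves $n-4$.

\begin{theorem}
\label{thm:main}
Let $n$ be twice an odd prime power. For $n$ agents with arbitrary monotonic valuations, there exists a balanced EF1 partial allocation that leaves at most $n-4$ goods unallocated.
\end{theorem}

\begin{proof}
If $m-(n-4)\le n$, we give one good each to $\min\{m,n\}$ agents, and the claim is clear. Otherwise, write
\[
m-(n-4)=n(d+1)-\delta\qquad\text{with }d\ge1\text{ and }0\le\delta<n.
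\]
Let each good form its own real type. Only the dummy type can have multiplicity greater than $1$, and the surplus is $m+\delta-nd=2n-4$. By Lemma~\ref{lem:acyclic}, the space $X$ is $(2n-5)$-acyclic, so by Lemma~\ref{lem:zero}(a), every equivariant map $X\to W$ has a zero. Lemma~\ref{lem:rounding} now gives a balanced EF1 partial allocation of exactly $m-(n-4)$ goods.
\end{proof}

\begin{corollary}
\label{cor:complete}
Let $n$ be twice an odd prime power. For $n$ agents with arbitrary monotonic valuations, there exist
\begin{itemize}
\item[(i)] a complete balanced EF2 allocation, and
\item[(ii)] a complete EF1 allocation in which the bundle sizes differ by at most $n-3$.
\end{itemize}
\end{corollary}

\begin{proof}
Start from the partial allocation of Theorem~\ref{thm:main}. For (i), give the unallocated goods to distinct agents, serving the agents with smaller bundles first. The result is balanced. It is EF2 because no agent's value decreases and each bundle gains at most one good.

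For (ii), we apply the procedure of \citet{LiptonMaMo04}. While some good is unallocated, rotate the bundles along envy cycles until some bundle is envied by nobody, and add the good to that bundle. This preserves EF1. Rotations do not change the bundles themselves, so the largest difference in size grows by at most $n-4$.
\end{proof}

\subsection{Goods with Copies}

When enough goods have copies, the bundles in the first half can be made identical. Such configurations are fixed by the first factor of $\Gamma$, and the entire surplus is then available to the second half. This is the situation of Lemma~\ref{lem:zero}(b), for which a surplus of $n$ is enough.

\begin{theorem}
\label{thm:copies}
Let $n$ be twice an odd prime power, and consider $n$ agents with arbitrary monotonic valuations. Suppose that $G$ contains $\lceil m/n\rceil-1$ disjoint sets, each consisting of $n/2$ pairwise interchangeable goods. Then a complete balanced EF1 allocation exists.
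\end{theorem}

\begin{proof}
We may assume that $m>n$. Let $d:=\lceil m/n\rceil-1\ge1$ and $\delta:=n(d+1)-m$, so that $0\le\delta<n$ and the surplus is $m+\delta-nd=n$. We choose the real types and a set $\mathcal D$ of $d$ types as follows.
\begin{itemize}
\item If $\delta<P$, the $d$ given sets are real types, and $\mathcal D$ consists of these types.
\item If $\delta\ge P$, only $d-1$ of the given sets are used as real types, and $\mathcal D$ consists of these types together with the dummy type.
\end{itemize}
Every other good forms its own real type. In the first case, at most $d+1$ types have multiplicity greater than $1$, and all multiplicities are at most $n/2$. In the second case, there are $d$ such types. Either way, Lemma~\ref{lem:acyclic} shows that $X$ is $(n-1)$-acyclic.

Let $X'$ consist of the matrices in $X$ in which every column of the first half equals $\mathbf 1_{\mathcal D}$. This subpolyhedron is $\Gamma$-invariant, and the first factor of $\Gamma$ acts trivially on it. Every type in $\mathcal D$ has multiplicity at least $P$. Hence, by forgetting the first half, we can identify $X'$ with the configuration space with $P$ columns in which the multiplicity of each type in $\mathcal D$ is reduced by $P$. In this space, only the dummy type can have multiplicity greater than $1$, and its multiplicity is less than $P$. The surplus is
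\[
(m+\delta-Pd)-Pd=n,
\]
so $X'$ is also $(n-1)$-acyclic by Lemma~\ref{lem:acyclic}.

By Lemma~\ref{lem:zero}(b), every equivariant map $X\to W$ has a zero. Lemma~\ref{lem:rounding} yields a balanced EF1 partial allocation of $n(d+1)-\delta=m$ goods, which is therefore complete.
\end{proof}

\begin{corollary}
\label{cor:types}
Let $n$ be twice an odd prime power, and suppose that $G$ can be partitioned into at most $m/n$ classes of pairwise interchangeable goods. Then for arbitrary monotonic valuations, a complete balanced EF1 allocation exists.
\end{corollary}

\begin{proof}
Split each class into as many sets of size $P$ as possible. Fewer than $P$ goods remain in each class, so at most $Pm/n=m/2$ goods remain in total. We obtain at least $m/(2P)=m/n$ sets, and Theorem~\ref{thm:copies} applies.
\end{proof}

\section{Conclusion and Future Work}

We have shown that balancedness and approximate envy-freeness are compatible for arbitrary monotonic valuations when the number of agents is twice an odd prime power. For these numbers, EF1 can be achieved by leaving at most $n-4$ goods unallocated, EF2 can be achieved with all goods allocated, and neither relaxation is needed when half of the goods come in sets of $n/2$ copies.

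The most immediate question is whether the unallocated goods in Theorem~\ref{thm:main} can be avoided. For six agents, this means finding a place for two goods. We have no example showing that any good must be left out. For $n=12,15,20,\dots$, which are neither prime powers nor twice prime powers, the theorem of \citet{AvvakumovKu21} suggests that symmetry and high connectivity will not be enough. A proof would have to use more about the problem, such as the fact that the value of a bundle does not depend on how the other goods are divided. It would also be interesting to extend our results to variable groups. The difficulty there is that a single rounded bundle has to satisfy several owners, so the closure under maxima used in Lemma~\ref{lem:virtual} is no longer available. Finally, our proofs do not give an efficient algorithm.

\end{document}
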